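\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\scn}{\mathrm{sc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{innerconj}{Conjecture}
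\newenvironment{customconj}[1]
  {\renewcommand\theinnerconj{#1}\innerconj}{\endinnerconj}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\begin{document}

\title[Maximality of Galois actions in odd degree]{Invariant dimensions and maximality of Galois actions in odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth projective variety over $\Q$ and $w$ an odd integer.
We prove Larsen's maximality conjecture for the Galois action on $H^w(Y_{\bar\Q},\Q_\ell)$,
at every sufficiently large prime, when each irreducible constituent is of type A
or is odd symplectic of dimension at most six.
This condition is automatic if the $w$th Betti number is at most six,
as it is for Calabi--Yau threefolds with $h^{2,1}\le 2$.
We assume nothing about Hodge numbers, algebraic cycles or automorphy.
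We also show that the $\ell$-adic and the mod $\ell$ tensor invariants have the same dimension,
and we obtain an open image theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective geometrically connected variety over $\Q$, and let $n$ be its $w$th Betti number.
For a number field $K\subset\bar\Q$, put $\Gal_K:=\Gal(\bar\Q/K)$.
Write $V_\ell$ for the semisimplification of $H^w(Y_{\bar\Q},\Q_\ell)$
and $\bar V_\ell$ for the semisimplification of its reduction modulo $\ell$. These give representations
\begin{equation}\label{reps}
\Phi_\ell:\Gal_\Q\to\GL(V_\ell),\qquad \phi_\ell:\Gal_\Q\to\GL(\bar V_\ell).
\end{equation}
The image $\Gamma_\ell$ of $\Phi_\ell$ is the \emph{monodromy group},
and its Zariski closure $\bG_\ell$ is the \emph{algebraic monodromy group}.
Let $\bG_\ell^{\mathrm{ss}}$ be the quotient of $\bG_\ell^\circ$ by its radical and
$\bG_\ell^{\scn}$ the universal cover of $\bG_\ell^{\mathrm{ss}}$.
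We map $\Gamma_\ell\cap\bG_\ell^\circ(\Q_\ell)$ to $\bG_\ell^{\mathrm{ss}}(\Q_\ell)$
and call the preimage of the result in $\bG_\ell^{\scn}(\Q_\ell)$ by the name $\Gamma_\ell^{\scn}$.
Semisimplification has no effect on the pair $\Gamma_\ell^{\scn}\subset\bG_\ell^{\scn}(\Q_\ell)$.
Larsen \cite{La95} proposed the following statement, over any number field.

\begin{customconj}{1}\label{conj}
For every sufficiently large $\ell$, the group $\Gamma_\ell^{\scn}$ is a hyperspecial maximal compact subgroup of $\bG_\ell^{\scn}(\Q_\ell)$.
\end{customconj}

The analogue for geometric monodromy in positive characteristic is settled.
Hui \cite{Hu15} used weights and the trace formula to match the $\ell$-adic and the mod $\ell$ invariant dimensions,
and he derived maximality from this under a semisimplicity hypothesis.
Cadoret, Hui and Tamagawa \cite{CHT17} proved the statement unconditionally;
see \cite{BGP19} for general compatible systems.

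Over number fields no such trace formula is available.
There the conclusion of Conjecture \ref{conj} is known for a set of primes of density one \cite{La95}.
It is known at all large primes for abelian varieties \cite{Wi02},\cite{HL20},
for $H^2$ of hyperk\"ahler varieties \cite{HL20},
and when all simple factors of $\bG_\ell$ are of type A \cite{HL16}.
Outside type A one has to exclude proper semisimple subgroups of full rank,
the simplest being $\SL_2\times\SL_2\subset\Sp_4$.
Hui and Larsen \cite{HL20} showed that this amounts to comparing the commutants of $\Phi_\ell$ and $\phi_\ell$.
For compatible systems of $\Q$ with \emph{distinct} Hodge--Tate weights,
there are big image and irreducibility theorems in dimension four \cite{Hu23b} and six \cite{Da25}.
Weiss \cite{We22} studied the four-dimensional representations of Siegel modular forms of low weight.

We treat symplectic representations of dimension four and six with arbitrary Hodge numbers.
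They may sit inside a cohomology group of any dimension, and they are not assumed to form a compatible system by themselves.
Let $W$ be an irreducible subrepresentation of $V_\ell\otimes\bar\Q_\ell$.
We say that $W$ is \emph{of type A} if every simple factor of its algebraic monodromy group is of type A.
We say that $W$ is \emph{odd symplectic} if $\Gal_\Q$ preserves a non-degenerate alternating form on $W$
up to a character $\nu$ whose value on complex conjugation is $-1$. Our hypothesis is the following.
\begin{enumerate}
\item[(H)] The degree $w$ is odd, and for $\ell\gg0$ every irreducible subrepresentation of $V_\ell\otimes\bar\Q_\ell$
is of type A or is odd symplectic of dimension at most $6$.
\end{enumerate}

\begin{customthm}{2}
Assume \textup{(H)}, and let $K$ be a number field. For every sufficiently large $\ell$,
$$\dim_{\F_\ell}(\bar V_\ell\otimes\bar V_\ell^*)^{\Gal_K}=\dim_{\Q_\ell}(V_\ell\otimes V_\ell^*)^{\Gal_K}.$$
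\end{customthm}

The proof occupies $\mathsection2$. We adjoin finitely many modular forms to the system $\{V_\ell\}$,
and we choose finitely many Frobenius elements that are generic for all subrepresentations at all large primes at once.
These elements force a reducible symplectic reduction to contain an odd two-dimensional constituent.
That constituent is modular by Khare and Wintenberger \cite{KW09}, and the same elements then give a contradiction.
The idea of removing two-dimensional constituents by Serre's modularity conjecture goes back to Dieulefait \cite{Di02};
see also \cite{We22},\cite{Hu23b}. For the constituents of type A we quote \cite{Hu23a}.

\begin{customthm}{3}
If \textup{(H)} holds, then so does Conjecture \ref{conj}, and $\bG_\ell^\circ$ is unramified for $\ell\gg0$.
\end{customthm}

This is deduced in $\mathsection3$ from the criterion of \cite{HL20}.
It lets us extend Theorem 2 to all tensor powers (Corollary \ref{allm}).
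In $\mathsection4$ we verify (H) in two situations. The first gives a statement that involves only a Betti number.

\begin{customthm}{4}
Suppose $w$ is odd and $n\le6$. Then Conjecture \ref{conj} holds.
If moreover $n\in\{4,6\}$ and $\bG_{\ell_0}=\GSp_n$ for one prime $\ell_0$, then
$\Gamma_\ell$ is open in $\GSp_n(\Q_\ell)$ for all $\ell\ge5$, and for $\ell\gg0$
$$\Gamma_\ell=\{g\in\GSp_n(\Z_\ell):\ \text{the multiplier of $g$ lies in }(\Z_\ell^\times)^w\}.$$
\end{customthm}

Theorem 4 covers every Calabi--Yau threefold over $\Q$ with $h^{2,1}\le2$, including the Hodge type $(1,2,2,1)$.
It also covers the Hodge types $(2,0,\dots,0,2)$ and $(3,0,\dots,0,3)$ in every odd weight.

These results fall short of Conjecture \ref{conj} in general.
The ground field has to be $\Q$, and the method does not exclude $\Sp_4\times\Sp_4\subset\Sp_8$.
What it gives for larger symplectic groups is Proposition \ref{key}.

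\section{Invariant dimensions}

We keep the notation of $\mathsection1$ and assume that $w$ is odd.
Fix an embedding $\bar\Q\subset\bar\Q_\ell$ for each $\ell$.
In the proofs we extend scalars to $\bar\Q_\ell$ and $\bar\F_\ell$ without changing notation.
The semisimplified reduction of an $\ell$-adic representation $Z$ is written $\bar Z$.
The cyclotomic character is $\epsilon$, we put $Z(a):=Z\otimes\epsilon^a$, and $\epsilon^{-1}$ has Hodge--Tate weight $1$.
Frobenius elements are geometric.

Let $S$ be a finite set of primes outside which $Y$ has good reduction. We use the following standard facts.
\begin{enumerate}[(a)]
\item For $p\notin S$ and $\ell\ne p$, the characteristic polynomial on $V_\ell$ of a Frobenius element at $p$
has rational coefficients and does not depend on $\ell$. Its roots have absolute value $p^{w/2}$ \cite{De74}.
\item For $p\in S$, some open subgroup of the inertia group at $p$ acts unipotently on $V_\ell$ for all $\ell\neq p$
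\cite[Prop. 6.3.2]{Be97}.
\item For all $\ell$, the representation $V_\ell$ is de Rham at $\ell$ with Hodge--Tate weights in $[0,w]$,
and it is crystalline if $\ell\notin S$ \cite{Fa89}.
Fontaine--Laffaille representations are stable under subquotients \cite{FL82}.
So for $\ell\gg0$ every constituent of $\bar V_\ell$ is Fontaine--Laffaille at $\ell$ with weights in $[0,w]$.
\end{enumerate}
By (b), (c) and the Kronecker--Weber theorem, there is an integer $N$, divisible only by primes in $S$, with the following property.
For $\ell\gg0$, every irreducible constituent $\bar U$ of $\bar V_\ell$ has prime-to-$\ell$ Artin conductor dividing $N$, and
\begin{equation}\label{det}
(\det\bar U)(a)\ \text{is trivial on }\Gal_{\Q(\zeta_N)}\ \text{for some }0\le a\le nw.
\end{equation}

For a newform $f$ of weight $r\ge2$ with coefficients in $\bar\Q$, let $M_{f,\ell}$ be its irreducible $\ell$-adic representation,
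normalized to have Hodge--Tate weights $0$ and $r-1$.
Let $\cF$ be the finite set of all newforms of level dividing $N$, weight in $[2,w+1]$ and any character.
Serre's conjecture \cite{Se87}, proved in \cite{KW09},\cite{Ki09}, says that an odd irreducible representation
$\Gal_\Q\to\GL_2(\bar\F_\ell)$ comes from a newform whose level is its Artin conductor and whose weight is its Serre weight.
If the representation is Fontaine--Laffaille with weights $b<b'$ and $b'-b\le\ell-3$,
then the relevant weight for its twist by $\epsilon^b$ is $b'-b+1$. We therefore have:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item For $\ell\gg0$, an odd two-dimensional irreducible constituent of $\bar V_\ell$ with distinct Fontaine--Laffaille weights
is isomorphic to $\bar M_{f,\ell}(-b)$ for some $f\in\cF$ and $0\le b\le w$.
\end{enumerate}

Let $\bH_\ell$ be the algebraic monodromy group of the semisimple representation
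$$P_\ell:=V_\ell\oplus\bar\Q_\ell(1)\oplus\bigoplus_{f\in\cF}M_{f,\ell}.$$
The $P_\ell$ form a compatible system with rational characteristic polynomials.
By a theorem of Serre (\cite{Se81}, see also \cite{LP92}), the kernel of $\Gal_\Q\to\bH_\ell/\bH_\ell^\circ$ does not depend on $\ell$.
Fix a finite Galois extension $L/\Q$ that contains $\zeta_N$ and such that $\Gal_L$ lies in this kernel.
We may take $L$ to contain any given number field; the meaning of $\ell\gg0$ depends on $L$.
For $\sigma\in\Gal(L/\Q)$, let $\bC_{\sigma,\ell}\subset\bH_\ell$ be the Zariski closure of the image of the set of lifts of $\sigma$.
It is a coset of $\bH_\ell^\circ$, so it is irreducible.

Put $e:=n!$. If $g$ acts on a vector space $Z$, define
$$\mu(g,Z):=\text{the algebraic multiplicity of $1$ as an eigenvalue of $g^e$ on $Z$}.$$
By a \emph{tensor construction} $R_\ell$ we mean a finite direct sum of spaces
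$P_\ell^{\otimes i}\otimes(P_\ell^*)^{\otimes j}$, where the pairs $(i,j)$ do not depend on $\ell$.

\begin{lemma}\label{generic}
Let $R_\ell$ be a tensor construction and $\sigma\in\Gal(L/\Q)$.
There is a Frobenius element $g_\sigma\in\Gal_\Q$ lifting $\sigma$ such that, for $\ell\gg0$
and every $\Gal_\Q$-subrepresentation $Z\subset R_\ell$,
\begin{equation}\label{min}
\mu(g_\sigma,\bar Z)=\mu(g_\sigma,Z)=\min_{h\in\bC_{\sigma,\ell}}\mu(h,Z).
\end{equation}
For $\sigma=1$ this holds for every $\Gal_L$-subrepresentation $Z$, and the common value is the dimension of the zero weight space
of $Z$ under a maximal torus of $\bH_\ell^\circ$.
\end{lemma}

\begin{proof}
Let $g$ be a Frobenius element at $p\notin S$. The integer $\mu(g,R_\ell)$ is the same for all $\ell\ne p$.
Among the Frobenius elements lifting $\sigma$, choose $g_\sigma$ to make this integer as small as possible.

For any $Z$, the function $\mu(\,\cdot\,,Z)$ is upper semicontinuous on the irreducible variety $\bC_{\sigma,\ell}$,
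so it takes its minimum on a dense open subset.
By the Chebotarev density theorem, this subset contains the image of a Frobenius element that lifts $\sigma$
and lies over a prime outside $S\cup\{\ell\}$.
Hence $g_\sigma$ minimizes $\mu(\,\cdot\,,R_\ell)$ on $\bC_{\sigma,\ell}$, unless $g_\sigma$ lies over $\ell$.
Write $R_\ell=Z\oplus Z'$. Two dense open subsets meet, so the minimum for $R_\ell$ is the sum of the minima for $Z$ and $Z'$.
Thus $g_\sigma$ attains both of them, which is the second equality in (\ref{min}).

The eigenvalues $x$ of $g_\sigma$ on $R_\ell$ form a fixed finite set of algebraic numbers.
For $\ell\gg0$, each non-zero number $x^e-1$ is a unit in $\bar\Z_\ell$. This gives the first equality.

When $\sigma=1$, the argument only needs $Z$ and $Z'$ to be stable under the reductive group $\bH_\ell^\circ$.
The value $\mu(h,Z)$ depends only on the semisimple part of $h$, so the minimum may be computed on a maximal torus.
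At a general point of the torus, only the zero weight contributes.
\end{proof}

\begin{lemma}\label{form}
Let $W$ be a representation of $\Gal_\Q$ over a finite extension of $\Q_\ell$
that preserves a non-degenerate alternating form up to a character $\nu$.
Then the semisimplification of $W$ carries such a form, and $\bar W$ carries one with character $\bar\nu$.
In either space, the form is non-degenerate on each irreducible constituent that has multiplicity one
and is isomorphic to the twist of its dual by the multiplier.
\end{lemma}

\begin{proof}
Over any field, an irreducible subrepresentation $U$ is either non-degenerate or isotropic.
In the first case it splits off orthogonally.
In the second case we replace the whole space by the sum of $U^\perp/U$ and the hyperbolic space $U\oplus(U^*\otimes\nu)$.
By induction on the dimension, we obtain a form on the semisimplification.

For the reduction, let $\varpi$ be a uniformizer, and let $\Lambda$ be maximal among the stable lattices that are contained in their duals.
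Let $j\geq 0$ be minimal with $\varpi^j\Lambda^\vee\subset\Lambda$.
If $j\ge2$, then $\Lambda+\varpi^{j-1}\Lambda^\vee$ is a larger lattice of the same kind. So $\varpi\Lambda^\vee\subset\Lambda$.
The given form and $\varpi$ times it induce non-degenerate alternating forms on $\Lambda/\varpi\Lambda^\vee$
and $\Lambda^\vee/\Lambda$ respectively. The sum of these two spaces has semisimplification $\bar W$.

Finally, a constituent as in the last assertion is orthogonal to all the other constituents.
\end{proof}

The next result needs neither (H) nor a bound on the dimension.

\begin{prop}\label{key}
The following holds for $\ell\gg0$.
Let $W\subset V_\ell$ be odd symplectic of dimension $2k\ge4$, and suppose that its algebraic monodromy group contains $\Sp(W)$.
Then every irreducible constituent of $\bar W|_{\Gal_L}$ has even dimension at least $4$.
In particular, $\bar W|_{\Gal_L}$ is irreducible if $2k\le6$.
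\end{prop}

\begin{proof}
Choose a tensor construction $R_\ell$ that contains
$$V_\ell\otimes V_\ell^*,\qquad V_\ell^{\otimes j}(a),\qquad V_\ell\otimes M_{f,\ell}^*(b)$$
for all $1\le j\le n$, $0\le a\le nw$, $f\in\cF$ and $0\le b\le w$.
Take the elements $g_\sigma$ of Lemma \ref{generic}. These choices depend neither on $\ell$ nor on $W$.
Let $\nu$ be the multiplier of $W$.
Since $\bH_\ell^\circ$ is reductive, one of its almost simple normal subgroups $\bN$ maps onto $\Sp(W)$.
The rank of $\bN$ is $k\ge2$, so
\begin{equation}\label{triv}
\bN\ \text{acts trivially on }\bar\Q_\ell(1)\ \text{and on every }M_{f,\ell}.
\end{equation}

\textit{\textbf{Step I}}. We show that $\bar W$ has the same irreducible constituents for $\Gal_\Q$ and for $\Gal_L$.
The coset $\bC_{\sigma,\ell}$ is stable under multiplication by $\bN$, and it acts on $W$ by symplectic similitudes.
So it contains a scalar multiple of every element of $\Sp(W)$, as far as the action on $W$ is concerned.
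The minimum of $\mu(\,\cdot\,,W\otimes W^*)$ on it is therefore $2k$. By (\ref{min}),
\begin{equation}\label{distinct}
g_\sigma^e\ \text{has $2k$ distinct eigenvalues on }\bar W,\ \text{for every }\sigma\in\Gal(L/\Q).
\end{equation}
The case $\sigma=1$ shows that the semisimple representation $\bar W|_{\Gal_L}$ is multiplicity free.
Hence $\Gal(L/\Q)$ permutes its irreducible subspaces, of which there are at most $n$.
Suppose $\sigma$ moves one of them, say $\bar U$.
Then $g_\sigma^e$ preserves both $\bar U$ and $g_\sigma\bar U$ and has the same eigenvalues on the two.
This contradicts (\ref{distinct}).

\textit{\textbf{Step II}}. Let $\bar U$ be an irreducible constituent of $\bar W$ of dimension $j$, and let $a$ be as in (\ref{det}).
The character $(\det\bar U)(a)$ occurs in the reduction of $(\Alt^jW)(a)\subset R_\ell$, and it is trivial on $g_1\in\Gal_L$.
By (\ref{min}),
\begin{equation}\label{wedge}
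\mu\bigl(g_1,(\Alt^jW)(a)\bigr)\ge1.
\end{equation}
If $g_1$ lies over $p$, its eigenvalues on this space have absolute value $p^{jw/2-a}$ by (a).
Thus $jw=2a$, and $j$ is even because $w$ is odd. It remains to exclude $j=2$.

\textit{\textbf{Step III}}. Suppose $j=2$, so that $a=w$. We show that $\bar U$ is odd.
Fix a maximal torus of $\bH_\ell^\circ$ containing a maximal torus of $\bN$.
Exactly $k$ of its weights on $(\Alt^2W)(w)$ are trivial on the smaller torus, and all $k$ equal $\nu\epsilon^w$.
The zero weight occurs by (\ref{wedge}) and Lemma \ref{generic}.
Therefore $\nu\epsilon^w$ is trivial on $\bH_\ell^\circ$, and
\begin{equation}\label{pairs}
\mu\bigl(g_1,(\Alt^2\bar W)(w)\bigr)=k.
\end{equation}
The eigenvalues of $g_1$ on $\bar W$ fall into $k$ pairs, each with product $\bar\nu(g_1)=\bar\epsilon(g_1)^{-w}$.
By (\ref{pairs}), no other two eigenvalues have this product.
By (\ref{det}), the two eigenvalues on $\bar U$ do have this product, so they form one of the $k$ pairs.

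Now $\bar U^*\otimes\bar\nu$ is also a constituent of $\bar W$, and $g_1$ has the same eigenvalues on it as on $\bar U$.
It follows from (\ref{distinct}) that $\bar U^*\otimes\bar\nu\cong\bar U$ and that $\bar U$ has multiplicity one.
By Lemma \ref{form}, $\bar U$ carries a non-degenerate alternating form with multiplier $\bar\nu$.
Hence $\det\bar U=\bar\nu$, and $\bar U$ is odd.

\textit{\textbf{Step IV}}. The two Fontaine--Laffaille weights of $\bar U$ lie in $[0,w]$,
and their sum is congruent to $w$ modulo $\ell-1$ by (\ref{det}).
For $\ell\gg0$ the sum equals the odd number $w$, so the weights are distinct.
By (d), we have $\bar U\cong\bar M_{f,\ell}(-b)$ for some $f\in\cF$ and $0\le b\le w$. Put
$$Z:=W\otimes M_{f,\ell}^*(b)\subset R_\ell.$$
The trivial representation occurs in $\bar Z$, so $\mu(g_1,\bar Z)\ge1$.
On the other hand, (\ref{triv}) shows that $Z\cong W\oplus W$ as a representation of $\bN$.
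Thus $Z$ has no zero weight, and $\mu(g_1,\bar Z)=0$ by Lemma \ref{generic}. This contradiction excludes $j=2$.
\end{proof}

\begin{customthm}{2}\label{inv}
Assume \textup{(H)}, and let $K$ be a number field. For every sufficiently large $\ell$,
$$\dim_{\F_\ell}(\bar V_\ell\otimes\bar V_\ell^*)^{\Gal_K}=\dim_{\Q_\ell}(V_\ell\otimes V_\ell^*)^{\Gal_K}.$$
\end{customthm}

\begin{proof}
Choose $L$ to contain $K$. By Lemma \ref{descent} below, we may assume $K=L$. Write
$$V_\ell|_{\Gal_L}=\bigoplus_iW_i^{\oplus m_i},$$
where the $W_i$ are irreducible and pairwise non-isomorphic.
We show that the $\bar W_i$ are irreducible and pairwise non-isomorphic for $\ell\gg0$.
Both dimensions are then equal to $\sum_im_i^2$.

\textit{\textbf{Step I}}. We recall the main theorem of \cite{Hu23a}.
It concerns a semisimple compatible system of a number field whose reductions have bounded tame inertia weights above $\ell$
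and, over one fixed finite extension, unipotent inertia away from $\ell$.
It says that for almost all $\ell$, every irreducible $\bar\Q_\ell$-subrepresentation of type A has irreducible reduction.
The system $\{V_\ell|_{\Gal_L}\}$ satisfies these conditions by (a), (b) and (c).
So $\bar W_i$ is irreducible whenever $W_i$ is of type A.

\textit{\textbf{Step II}}. Suppose $W_i$ is not of type A.
Then $\dim W_i\ge4$, and $W_i$ occurs in an irreducible $\Gal_\Q$-subrepresentation $W$ that is not of type A.
By (H), $W$ is odd symplectic of dimension $4$ or $6$.
All irreducible constituents of $W|_{\Gal_L}$ have the same dimension, so $W|_{\Gal_L}\cong W_i$.
The derived group of $\bG_\ell^\circ$ thus acts irreducibly on $W$.
A simple factor that is not of type A contributes a tensor factor of dimension at least $4$, which leaves no room for a second one.
Outside type A, the only irreducible representations of dimension $4$ or $6$ are the standard representations of $\Sp_4$ and $\Sp_6$.
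Hence the algebraic monodromy group of $W$ contains $\Sp(W)$, and $\bar W_i$ is irreducible by Proposition \ref{key}.

\textit{\textbf{Step III}}. Let $c_i(\chi)$ be the multiplicity in $W_i$ of a character $\chi$ of a maximal torus of $\bH_\ell^\circ$.
Lemma \ref{generic} gives
$$\mu(g_1,\bar W_i\otimes\bar W_j^*)=\sum_\chi c_i(\chi)c_j(\chi).$$
If $\bar W_i\cong\bar W_j$, the left hand side takes the same value for the index pairs $(i,i)$, $(i,j)$ and $(j,j)$.
Then $\sum_\chi(c_i(\chi)-c_j(\chi))^2=0$.
A representation of a connected reductive group in characteristic zero is determined by its weights, so $i=j$.
\end{proof}

\begin{lemma}\label{descent}
Let $m\in\N$, and suppose that $\ell>2mn$ and $\ell\nmid[L:\Q]$. If the equality
$$\dim(\End(\bar V_\ell)^{\otimes m})^{\Gal_K}=\dim(\End(V_\ell)^{\otimes m})^{\Gal_K}$$
holds for $K=L$, then it holds for every subfield $K$ of $L$.
\end{lemma}

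\begin{proof}
In characteristic $\ell$, a tensor product of semisimple representations of dimensions $d_i$ is semisimple
if $\sum(d_i-1)<\ell$ \cite{Se94}.
So $\End(\bar V_\ell)^{\otimes m}$ is the semisimplified reduction of $\End(V_\ell)^{\otimes m}$.
Decompose the latter under $\Gal_\Q$ as $Z_0\oplus Z_1$, where $Z_0$ is the space of $\Gal_L$-invariants.
The assumption says that $\bar Z_1$ has no $\Gal_L$-invariants.
The action of $\Gal_K$ on $Z_0$ factors through a finite group of order prime to $\ell$,
so its invariants in $Z_0$ and in $\bar Z_0$ have the same dimension.
\end{proof}

\section{Maximality}

We use the criterion of Hui and Larsen \cite[Thm. 1.2]{HL20}.
Consider the cohomology in one degree of a smooth proper variety over a number field,
and suppose that all its algebraic monodromy groups are connected.
Suppose also that for $\ell\gg0$, the semisimplified $\ell$-adic representation and its semisimplified reduction
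have commutants of the same dimension.
The criterion says that for $\ell\gg0$ the conclusion of Conjecture \ref{conj} holds,
and the reductive quotient of the algebraic monodromy group is unramified.

\begin{customthm}{3}\label{main}
If \textup{(H)} holds, then so does Conjecture \ref{conj}, and $\bG_\ell^\circ$ is unramified for $\ell\gg0$.
\end{customthm}

\begin{proof}
Take $L$ as in $\mathsection2$. The algebraic monodromy groups of $H^w(Y_{\bar\Q},\Q_\ell)$ over $L$ are connected,
since each is an extension of $\bG_\ell^\circ$ by a unipotent group.
By Theorem \ref{inv} with $K=L$, the criterion applies to $Y_L$.
Define $\Delta_\ell\subset\bG_\ell^{\scn}(\Q_\ell)$ like $\Gamma_\ell^{\scn}$, but starting from $\Phi_\ell(\Gal_L)$.
For $\ell\gg0$, we find that $\bG_\ell^\circ$ is unramified and that $\Delta_\ell$ is a hyperspecial maximal compact subgroup.
The group $\Gamma_\ell^{\scn}$ is compact and contains $\Delta_\ell$, so the two are equal.
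\end{proof}

Let $\pi:\bG_\ell^{\scn}\to\bG_\ell^\circ$ be the covering of the derived group.

\begin{cor}\label{allm}
Assume \textup{(H)}. Let $K$ be a number field and $m\in\N$.
For $\ell\gg0$, the group $\Phi_\ell(\Gal_K)$ contains $\pi(\Gamma_\ell^{\scn})$, and
$$\dim_{\F_\ell}(\End(\bar V_\ell)^{\otimes m})^{\Gal_K}=\dim_{\Q_\ell}(\End(V_\ell)^{\otimes m})^{\Gal_K}.$$
\end{cor}

\begin{proof}
By Lemma \ref{descent}, we may assume $K=L$.
For $\ell\gg0$ we have $\Gamma_\ell^{\scn}=\Delta_\ell=\cG(\Z_\ell)$,
where $\cG$ is a simply connected semisimple group scheme over $\Z_\ell$.
The group $\cG(\F_\ell)$ is perfect, and no proper closed subgroup of $\cG(\Z_\ell)$ maps onto it \cite{Va03}.
Hence $\Delta_\ell$ is topologically generated by commutators.
Every element of $\pi(\Delta_\ell)$ is the product of an element of $\Phi_\ell(\Gal_L)$ and a central element of $\bG_\ell^\circ$.
Central elements cancel in commutators, which proves the first assertion.

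Let $Z$ be an irreducible $\Gal_L$-subrepresentation of $\End(V_\ell)^{\otimes m}$.
It is an irreducible representation of $\bG_\ell^{\scn}$ of dimension at most $n^{2m}$.
Its highest weight therefore takes values less than $n^{2m}$ on all coroots,
so it lies in the lowest alcove once $\ell$ is large in terms of $m$ and $n$.
The corresponding Weyl module over $\bar\F_\ell$ is then irreducible \cite[II.5.6]{Ja03},
and it remains irreducible under $\cG(\F_\ell)$ \cite[$\mathsection13$]{St68}.
By the first assertion, $\bar Z$ is irreducible under $\Gal_L$.

If $\bar Z$ is trivial, then $Z$ is one-dimensional and has weight zero by Lemma \ref{generic}, so $Z$ is trivial.
Thus the trivial representation has the same multiplicity in $\End(V_\ell)^{\otimes m}$ as in its reduction.
Since $\End(\bar V_\ell)^{\otimes m}$ is semisimple \cite{Se94}, the invariant dimensions agree.
\end{proof}

\section{Examples}

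Choose an ample line bundle on $Y$ defined over $\Q$.
Since $w$ is odd, hard Lefschetz and Poincar\'e duality give a non-degenerate alternating form on $H^w(Y(\C),\Q)$.
The induced form on $H^w(Y_{\bar\Q},\Q_\ell)$ is preserved by $\Gal_\Q$ up to the odd character $\epsilon^{-w}$.
For $\ell\gg0$ it is perfect on $H^w(Y_{\bar\Q},\Z_\ell)$.
The groups $\GSp_n(\Q_\ell)$ and $\GSp_n(\Z_\ell)$ refer to this form and this lattice.

\medskip
\noindent\textbf{Example 1.} If $w$ is odd and $n\le6$, then (H) holds.

\begin{proof}
Let $W\subset V_\ell$ be irreducible and not of type A, so that $\dim W\ge4$.
Since $n\le6$, it is the only constituent of dimension at least $4$, and it has multiplicity one.
As $W^*(-w)$ is also a constituent, $W\cong W^*(-w)$.
By Lemma \ref{form}, $W$ is symplectic with multiplier $\epsilon^{-w}$.
\end{proof}

\noindent\textbf{Example 2.} Let $w$ be odd, and let a finite group act on $Y$ over $\Q$.
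Suppose that each irreducible representation $\tau$ of this group in $H^w(Y(\C),\C)$
has multiplicity at most $3$, or is orthogonal and has multiplicity at most $6$.
Then (H) holds, whatever the value of $n$.

\begin{proof}
Take the ample class to be invariant, and write $H^w(Y_{\bar\Q},\bar\Q_\ell)=\bigoplus_\tau\tau\otimes E_\tau$,
where $\Gal_\Q$ acts on the spaces $E_\tau$.
If $\dim E_\tau\le3$, all constituents of $E_\tau$ are of type A.
If $\tau$ is orthogonal, the alternating form is non-degenerate on $\tau\otimes E_\tau$.
It is then the product of the symmetric form on $\tau$ and an alternating form on $E_\tau$ with multiplier $\epsilon^{-w}$.
The argument of Example 1 applies to $E_\tau$.
\end{proof}

To pass from one prime to the others, we use the following case of the Fontaine--Mazur conjecture \cite[Thm. 1.0.4]{Pa22}.
Let $\ell\ge5$, and let $U$ be an irreducible odd two-dimensional $\bar\Q_\ell$-representation of $\Gal_\Q$.
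Suppose that $U$ is unramified almost everywhere and is de Rham at $\ell$ with distinct Hodge--Tate weights.
Then $U\cong M_{f,\ell}(-b)$ for some newform $f$ and some integer $b$.

\begin{customthm}{4}\label{small}
Suppose $w$ is odd and $n\le6$. Then Conjecture \ref{conj} holds.
If moreover $n\in\{4,6\}$ and $\bG_{\ell_0}=\GSp_n$ for one prime $\ell_0$, then
$\Gamma_\ell$ is open in $\GSp_n(\Q_\ell)$ for all $\ell\ge5$, and for $\ell\gg0$
$$\Gamma_\ell=\{g\in\GSp_n(\Z_\ell):\ \text{the multiplier of $g$ lies in }(\Z_\ell^\times)^w\}.$$
\end{customthm}

\begin{proof}
The first assertion follows from Example 1 and Theorem \ref{main}.
For the rest, put $n=2k$ and fix $\ell\ge5$.

\textit{\textbf{Step I}}. Apply the Chebotarev density theorem at $\ell_0$.
For each $\sigma\in\Gal(L/\Q)$, it gives a Frobenius element $h_\sigma$ that lifts $\sigma$,
lies over a prime outside $S\cup\{\ell,\ell_0\}$, and satisfies
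$$\mu(h_\sigma,V_{\ell_0}\otimes V_{\ell_0}^*)=2k,\qquad \mu\bigl(h_1,(\Alt^2V_{\ell_0})(w)\bigr)=k.$$
These numbers depend only on characteristic polynomials, so they are the same for $V_\ell$.
They are the analogues of (\ref{distinct}) and (\ref{pairs}).
Step I of Proposition \ref{key} now shows that $V_\ell$ has the same irreducible constituents for $\Gal_\Q$ and for $\Gal_L$.

Let $U$ be one of them, of dimension $j$.
The character $\det U$ is Hodge--Tate, so $(\det U)(a)$ has finite order for some integer $a$.
This twist is trivial on $\Gal_L$ because $\bH_\ell^\circ$ is connected, and $jw=2a$ by (a). In particular $j$ is even.

\textit{\textbf{Step II}}. Suppose $V_\ell$ is reducible. Then some constituent $U$ has dimension $2$.
Step III of Proposition \ref{key}, from (\ref{pairs}) on and with $h_1$ in place of $g_1$, gives $\det U=\epsilon^{-w}$.
So $U$ is odd, and its Hodge--Tate weights are distinct because their sum is $w$.
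Hence $U\cong M_{f,\ell}(-b)$ for some newform $f$, not necessarily in $\cF$.

The Frobenius elements at almost all primes then have the eigenvalue $1$ on $V_\ell\otimes M_{f,\ell}^*(b)$.
By compatibility they also have it on $V_{\ell_0}\otimes M_{f,\ell_0}^*(b)$.
By density, the same holds for every element of the algebraic monodromy group of $V_{\ell_0}\oplus M_{f,\ell_0}(-b)$.
As in (\ref{triv}), this group contains $\Sp_n\times\{1\}$.
A general element of $\Sp_n$ does not have the eigenvalue $1$, so we have a contradiction.

\textit{\textbf{Step III}}. We have shown that $\bG_\ell^\circ\subset\GSp_n$ is absolutely irreducible, so its center consists of scalars.
Its rank does not depend on $\ell$ \cite{Se81} and therefore equals $k+1$.
Its derived group is thus an irreducible subgroup of $\Sp_n$ of rank $k$.
The irreducible semisimple groups of rank $k$ in dimension $2k$ are $\Sp_4$ and $\SO_4$ for $k=2$,
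and $\Sp_6$, $\SO_6$ and $\SL_2\times\SL_3$ for $k=3$.
Only $\Sp_4$ and $\Sp_6$ preserve an alternating form. Hence $\bG_\ell=\GSp_n$.

The Lie algebra of $\Gamma_\ell$ is normalized by the Zariski closure $\GSp_n$, so it is an ideal of $\mathfrak{gsp}_n$.
It is not central, and it is not contained in $\mathfrak{sp}_n$ because $\epsilon^{-w}$ has infinite order.
So $\Gamma_\ell$ is open.

For $\ell\gg0$, Theorem \ref{main} and Corollary \ref{allm} show that $\Gamma_\ell\subset\GSp_n(\Z_\ell)$
contains a maximal compact subgroup of $\Sp_n(\Q_\ell)$. That subgroup can only be $\Sp_n(\Z_\ell)$.
Since the image of $\epsilon^{-w}$ is $(\Z_\ell^\times)^w$, the formula for $\Gamma_\ell$ follows.
\end{proof}

\begin{remark}
The condition $\ell\ge5$ enters only through \cite{Pa22}.
The same modularity statement is the subject of the preprints \cite{Zh} for $\ell=3$ and \cite{OA26} for $\ell=2$.
Granting it at these two primes, $\Gamma_\ell$ is open in $\GSp_n(\Q_\ell)$ for every $\ell$.
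\end{remark}

\end{document}
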